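\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm,a4paper]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\allowdisplaybreaks

\begin{document}

\title[Instability in the degenerate case]{Instability of the solitary waves for general Hamiltonian systems in the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the Hamiltonian system
\[
\partial_tu=JE'(u)
\]
with a one-parameter symmetry. Grillakis, Shatah and Strauss showed that the sign of $d''(\omega)$, where $d$ is the action, decides the stability of a solitary wave $\phi_\omega$. In the degenerate case $d''(\omega)=0$, the abstract theory requires $J$ to be onto, and equations of Boussinesq or KdV type have been treated one at a time. We assume only that $J$ is injective, and we allow nonlinearities as rough as $|u|^pu$ with any $p>0$. We prove that concavity of $d$ on one side of $\omega$ implies instability if the degeneracy has order at most four. Under a low-frequency condition we prove the same for every order, finite or infinite. Both restrictions are genuine. We construct a stable wave with $d(\lambda)=\lambda-\lambda^5$ when $J$ is not onto, and a stable wave with $d(\lambda)=\lambda-\lambda^3$ for a $C^2$ energy on $\R^6$.
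\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solitary waves of the Hamiltonian system
\begin{equation}\label{eq}
\partial_tu=JE'(u),\qquad u(0)=u_0,
\end{equation}
in a real Hilbert space $X$. We identify $X$ with its dual, so that $E'$ is the gradient of $E$. The setting is that of Grillakis, Shatah and Strauss \cite{GSS}, except that $J$ need not be onto.

\smallskip\noindent
{\bf (A1)} The operator $J$ is skew-adjoint and injective, and it commutes with a strongly continuous unitary group $T(y)=e^{yA}$. There is a bounded self-adjoint operator $B$ such that $JB$ extends $A$. The energy $E\in C^2(X,\R)$ and the momentum $Q(u)=\frac12\la Bu,u\ra$ are invariant under $T$.
\smallskip

A \emph{solution} is a continuous $X$-valued function which conserves $E$ and $Q$ and satisfies $\frac d{dt}\la u,\psi\ra=-\la E'(u),J\psi\ra$ for all $\psi\in D(J)$. A solitary wave is a solution $T(-\lambda t)\phi_\lambda$, where $\phi_\lambda$ is a critical point of $S_\lambda=E+\lambda Q$.

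\smallskip\noindent
{\bf (A2)} For $\lambda$ near $\omega$ there is a $C^2$ curve $\lambda\mapsto\phi_\lambda\in X$ with $S_\lambda'(\phi_\lambda)=0$. Moreover $\phi_\omega\in D(A)$ and $A\phi_\omega\ne0$.

\smallskip\noindent
{\bf (A3)} The spectrum of $H=S_\omega''(\phi_\omega)$ consists of one simple negative eigenvalue, the eigenvalue $0$ with eigenspace $\R A\phi_\omega$, and a positive part bounded away from $0$.
\smallskip

Let $d(\lambda)=S_\lambda(\phi_\lambda)$. Then $d'(\lambda)=Q(\phi_\lambda)$, and so $d\in C^3$.

We recall what is known. For surjective $J$, it is proved in \cite{GSS} that the wave is stable if $d''(\omega)>0$ and unstable if $d''(\omega)<0$. The latter result was extended to non-surjective $J$ by Bona, Souganidis and Strauss \cite{BSS} for equations of KdV type, by Liu \cite{Liu} for the generalized Boussinesq equation, and by Lin \cite{Lin} and Varholm, Wahl\'en and Walsh \cite{VWW} through a density argument.

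The case $d''(\omega)=0$ occurs whenever a branch changes its stability. Theorem 2 of \cite{GSS} states that stability is equivalent to the convexity of $d$ near $\omega$, but Comech and Pelinovsky \cite{CP} pointed out that its proof does not cover this case. They, Ohta \cite{Ohta} and Maeda \cite{Maeda} proved degenerate instability theorems for surjective $J$ and more regular energies. Outside that framework, the results concern particular equations: the critical KdV equation \cite{MM}, generalized KdV equations \cite{CCP}, the cubic Zakharov--Kuznetsov equation \cite{FHR}, the Klein--Gordon equation \cite{Wu}, and the generalized BBM equation \cite{JW,Ning}. Our starting point is the work of Li, Ohta, Wu and Xue \cite{LOWX} on
\begin{equation}\label{gB}
\partial_t^2u-\partial_x^2u+\partial_x^2(\partial_x^2u+|u|^pu)=0,\qquad 0<p<4,
\end{equation}
whose waves are stable for $p/4<\omega^2<1$ \cite{BS}. They proved instability at $\omega^2=p/4$ with virial identities specific to \eqref{gB}, and remarked that neither \cite{GSS} nor \cite{CP} applies. Our aim is to supply the missing general theorem and to find its limits.

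For $\eps>0$, let $U_\eps=\{u\in X:\inf_y\|u-T(y)\phi_\omega\|<\eps\}$.

\begin{definition}
The wave $\phi_\omega$ is orbitally stable if for each $\eps>0$ there is $\delta>0$ such that every $u_0$ with $\|u_0-\phi_\omega\|<\delta$ has a solution on $[0,\infty)$, and all its solutions stay in $U_\eps$ for $t\ge0$. If this fails, the wave is orbitally unstable.
\end{definition}

We use two further conditions, each with a constant independent of $\lambda$ near $\omega$. Put $z_\lambda=\partial_\lambda\phi_\lambda$. The first condition asks for regularity in the single direction $z_\lambda$:
\begin{equation}\tag{R}\label{R}
\big|\la E'(\phi_\lambda+\eta)-E'(\phi_\lambda)-E''(\phi_\lambda)\eta,\,z_\lambda\ra\big|\le C\|\eta\|^2\quad\text{for small }\eta\in X.
\end{equation}
It holds if $E\in C^3$, and also for the nonlinearities $|u|^pu$ of Section \ref{sec:app}, however small $p$ is. For the second, let $P_j$ be the spectral projection of $|J|$ on $[2^{-j},2^{1-j})$:
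\begin{equation}\tag{D}\label{D}
\|P_j\partial_\lambda z_\lambda\|\le C\|P_jz_\omega\|\quad\text{for all large }j.
\end{equation}
If $J$ is onto, then $P_j=0$ for large $j$ and \eqref{D} is empty. For $J$ of KdV type and integrable profiles, \eqref{D} follows from $\int z_\omega\,dx\neq0$, a condition which also appears in \cite{CCP}.

Our main result reads as follows.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)} and $d''(\omega)=0$. Let $d$ be concave on an interval having $\omega$ as an endpoint, and assume one of the following:
\begin{enumerate}
\item[(i)] \eqref{R} and \eqref{D} hold;
\item[(ii)] \eqref{R} holds, and $|d'(\lambda)-d'(\omega)|\ge c|\lambda-\omega|^3$ on that interval, with $c>0$;
\item[(iii)] $d'''(\omega)\ne0$, and $E''$ is H\"older continuous near $\phi_\omega$ with an exponent $\nu>\frac13$.
\end{enumerate}
Then $\phi_\omega$ is orbitally unstable. More precisely, there are $\eps>0$ and an open set of initial data, with $\phi_\omega$ in its closure, from which no solution stays in $U_\eps$ for all $t\ge0$.
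\end{thm}

No well-posedness is assumed. Case (i) allows any order of degeneracy, and even an affine $d$. Cases (ii) and (iii) ask nothing of $J$ beyond (A1). Together with the usual energy argument (compare \cite{Maeda}), case (i) gives a complete criterion.

\begin{cor}\label{iff}
Assume {\rm(A1)--(A3)}, \eqref{R}, \eqref{D} and $d''(\omega)=0$. Suppose that $d''$ does not change sign on either side of $\omega$, as is the case when $d$ is analytic. Suppose also that solutions exist for a time which is bounded below on bounded sets of data. Then $\phi_\omega$ is orbitally stable if and only if
\[
d(\lambda)>d(\omega)+d'(\omega)(\lambda-\omega)\quad\text{for all }\lambda\ne\omega\text{ near }\omega.
\]
\end{cor}

One might expect the criterion to hold under (A1)--(A3) alone. It does not.

\begin{thm}\label{counter}
There are systems which satisfy {\rm(A1)--(A3)} with $\omega=0$, for which $\phi_0$ is orbitally stable, and such that, respectively,
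\begin{enumerate}
\item[(a)] \eqref{R} holds, $J$ is bounded, and $d(\lambda)=\lambda-\lambda^5$;
\item[(b)] $X=\R^6$, $J$ is the standard symplectic matrix, and $d(\lambda)=\lambda-\lambda^3$.
\end{enumerate}
\end{thm}

Thus four is the highest order of degeneracy for which the criterion holds for every injective $J$, and the regularity hypotheses in Theorem \ref{main} cannot be deleted. Part (b) also shows that the ``only if'' half of \cite[Theorem 2]{GSS} is false at the $C^2$ regularity for which it is stated.

Theorem \ref{main} contains the theorem of \cite{LOWX}. As an application with infinite degeneracy, consider the mass-critical equations
\begin{equation}\label{fzk}
\partial_tu+\partial_{x_1}\big(-(-\Delta)^{\alpha/2}u+|u|^{2\alpha/n}u\big)=0,\qquad x=(x_1,x')\in\R^n .
\end{equation}

\begin{cor}\label{crit}
For all $n\ge1$ and $0<\alpha\le2$, the ground state solitary waves of \eqref{fzk} are unstable modulo translations in $H^{\alpha/2}(\R^n)$, already among solutions even in $x'$.
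\end{cor}

The earlier cases known to us are $\alpha=2$ with $n=1,2$ \cite{MM,FHR}, and $n=1$ with $\alpha$ close to $2$ \cite{KMR} or $\alpha=1$ \cite{MP}.

The proofs rest on three ingredients.

(1) \emph{A one-sided force.} As in \cite{MM,Wu,LOWX}, we perturb the momentum of the wave and modulate, writing $T(y)u=\phi_\lambda+\eta$. For a suitable open set of data, the conservation laws keep $\lambda$ on one side of $\omega$. They also make $\|\eta\|^2$ much smaller than $Q(u_0)-Q(\phi_\lambda)>0$.

(2) \emph{One modulation parameter for each frequency.} Formally, the derivative of the classical functional $\la J^{-1}z_\lambda,\eta\ra$ of \cite{GSS,Ohta,Maeda} is $Q(u_0)-Q(\phi_\lambda)$ to leading order. But $J^{-1}z_\lambda$ does not exist. If it is approximated as in \cite{Lin,VWW}, the error which contains $\dot\lambda$ is no longer controlled. We give each block $P_jX$ its own parameter $\lambda_j$, read off from that block alone. The slowness of $\lambda_j$ exactly compensates the size of $J^{-1}P_j$, and the errors add up by orthogonality. This replaces the spatial decay estimates and the special virial identities of the earlier proofs.

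(3) \emph{Exact barriers.} In Theorem \ref{counter}, the parameter $\lambda$ behaves like a particle sliding down a slope. We turn it back at a sequence of points tending to $0$, by slow oscillators in (a) and by resonant reflectors in (b).

Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:coer} proves the coercivity of $H$. The parameters are introduced in Section \ref{sec:mod} and estimated in Section \ref{sec:dyn}. Section \ref{sec:vir} contains the virial identities localized in frequency. Theorem \ref{main} is proved in Section \ref{sec:proof} and applied in Section \ref{sec:app}. Theorem \ref{counter} is proved in Section \ref{sec:counter}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
We write $a\lesssim b$ or $a=O(b)$ for $|a|\le Cb$, where $C$ depends only on the system. Any further dependence is shown by a subscript. We set
\[
\phi=\phi_\omega,\quad z=z_\omega,\quad z_\lambda'=\partial_\lambda z_\lambda,\quad
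P_{>N}=\sum_{j>N}P_j,\quad P_{\le N}=1-P_{>N}.
\]
In Sections \ref{sec:pre}--\ref{sec:proof} we assume (A1)--(A3) and $d''(\omega)=0$.

\subsection{Some basic properties}
Since $J$ is injective, $P_{>N}\to0$ strongly, and hence uniformly on compact subsets of $X$. The operators $J^{-1}P_j$ and $J^{-1}P_{\le N}$ are bounded and skew-adjoint, and
\begin{equation}\label{blocks}
\|J^{-1}P_j\|\le2^j,\qquad\|JP_j\|\le2^{1-j}.
\end{equation}
For $u\in D(A)$ and $\psi\in D(J)$ we have $\la Au,\psi\ra=-\la u,BJ\psi\ra$. As $A^*=-A$, this gives
\begin{equation}\label{AJ}
D(J)\subset D(A),\qquad A\psi=BJ\psi\quad\text{for }\psi\in D(J).
\end{equation}
Differentiating $S_\lambda'(\phi_\lambda)=0$ and $d'(\lambda)=Q(\phi_\lambda)$, we get
\begin{equation}\label{Hz}
S_\lambda''(\phi_\lambda)z_\lambda=-B\phi_\lambda,\qquad d''(\lambda)=\la B\phi_\lambda,z_\lambda\ra .
\end{equation}
In particular $\la Hz,z\ra=0$. Also $Hz\ne0$, because $JB\phi=A\phi\ne0$. So $z$ and $A\phi$ are independent. Since $D(J)$ is dense, we can fix $\theta_1,\theta_2\in D(J)$ with
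\begin{equation}\label{theta}
\la A\phi,\theta_1\ra=\la z,\theta_2\ra=1,\qquad\la A\phi,\theta_2\ra=\la z,\theta_1\ra=0 .
\end{equation}

\section{Coercivity}\label{sec:coer}

\begin{lem}\label{coer}
There are $c,C>0$ such that every $\eta\perp\theta_1,\theta_2$ satisfies
\[
\la H\eta,\eta\ra\ge c\|\eta\|^2-C\la B\phi,\eta\ra^2 .
\]
\end{lem}

\begin{proof}
Let $X_0=\{\theta_1,\theta_2,B\phi\}^\perp$. Suppose that $0\ne\eta\in X_0$ and $\la H\eta,\eta\ra\le0$. By \eqref{Hz} and \eqref{theta}, the vectors $\eta,z,A\phi$ are independent and mutually orthogonal for the form of $H$. So the form is nonpositive on a three-dimensional space, which contradicts (A3).

Hence the form is positive on $X_0$. Since $H$ is a finite-rank perturbation of a coercive operator, weak compactness shows that the form is coercive on $X_0$. Finally, a vector $\eta\perp\theta_1,\theta_2$ lies within $O(|\la B\phi,\eta\ra|)$ of $X_0$, and Young's inequality gives the claim.
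\end{proof}

\section{Modulation}\label{sec:mod}

By \eqref{AJ}, the two functions $\la T(y)u-\phi_\lambda,\theta_i\ra$ are $C^1$ in $(u,y,\lambda)$. By \eqref{theta}, their Jacobian matrix in $(y,\lambda)$ at $(\phi,0,\omega)$ is $\operatorname{diag}(1,-1)$. So their common zeros near this point form the graph of a $C^1$ map $u\mapsto(Y(u),\Lambda(u))$.

\begin{lem}\label{dist}
There is $C_1>0$ such that $|\Lambda(u)-\omega|\le C_1\inf_y\|u-T(y)\phi\|$ for $u$ near $\phi$.
\end{lem}

\begin{proof}
As $\Lambda$ is Lipschitz near $\phi$, it suffices to show that $\Lambda(\psi)=\omega$ whenever $\psi=T(y_0)\phi$ is near $\phi$. There is a small $y$ for which $\xi=T(y)\psi-\phi$ is small and orthogonal to $\theta_1$. Then $0=S_\omega'(\phi+\xi)=H\xi+o(\|\xi\|)$, while $\|\xi\|\lesssim\|H\xi\|$ by (A3) and \eqref{theta}. Hence $\xi=0$ and $(Y(\psi),\Lambda(\psi))=(y,\omega)$.
\end{proof}

Let $u$ be a solution with $u_0$ near $\phi$. The functions $\la u(t),T(-y)\theta_i\ra$ are $C^1$ in $(t,y)$. The implicit function theorem therefore gives $C^1$ functions $y(t),\lambda(t)$ such that
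\begin{equation}\label{dec}
U:=T(y)u=\phi_\lambda+\eta,\qquad\eta\perp\theta_1,\theta_2,\qquad\lambda=\Lambda(U).
\end{equation}
By the same argument at later times, and the bounds on $\dot y$ and $\dot\lambda$ below, this decomposition persists as long as $|\lambda-\omega|+\|\eta\|$ stays small. The estimates of the next two sections hold on any such time interval.

\section{Dynamic of the parameters}\label{sec:dyn}

Set
\[
r=E'(U)+\dot yBU=S_\lambda'(U)+(\dot y-\lambda)BU .
\]
By the equation and \eqref{AJ},
\begin{equation}\label{Ueq}
\frac d{dt}\la U,\psi\ra=-\la r,J\psi\ra\quad\text{for all }\psi\in D(J).
\end{equation}

\begin{lem}\label{par}
We have $|\dot\lambda|+|\dot y-\lambda|+\|r\|\lesssim\|\eta\|$.
\end{lem}

\begin{proof}
Taking $\psi=\theta_i$ in \eqref{Ueq} and using \eqref{dec}, we find
\[
\dot\lambda\la z_\lambda,\theta_i\ra+(\dot y-\lambda)\la U,A\theta_i\ra=-\la S_\lambda'(U),J\theta_i\ra,\qquad i=1,2.
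\]
By \eqref{theta} this system is uniformly invertible, and $\|S_\lambda'(U)\|\lesssim\|\eta\|$.
\end{proof}

The conserved quantities enter through the functions
\[
K(s)=E(u_0)+sQ(u_0)-d(s),\qquad g(s)=K'(s)=Q(u_0)-Q(\phi_s).
\]
Conservation of momentum gives
\begin{equation}\label{mom}
g(\lambda)=\la B\phi_\lambda,\eta\ra+Q(\eta).
\end{equation}

\begin{lem}\label{energy}
There are $c_0,C_0>0$ such that $c_0\|\eta\|^2\le K(\lambda)+C_0g(\lambda)^2$.
\end{lem}

\begin{proof}
As $|\lambda-\omega|+\|\eta\|\to0$, Taylor's formula and \eqref{mom} give
\[
K(\lambda)=S_\lambda(U)-S_\lambda(\phi_\lambda)=\tfrac12\la H\eta,\eta\ra+o(1)\|\eta\|^2,\qquad
\la B\phi,\eta\ra=g(\lambda)+o(1)\|\eta\|.
\]
Now apply Lemma \ref{coer}.
\end{proof}

\begin{lem}\label{force}
If \eqref{R} holds, then
\[
-\la r,z_\lambda\ra=g(\lambda)+O\big(|g'(\lambda)|\,\|\eta\|+\|\eta\|^2\big).
\]
If instead $E''$ is H\"older continuous with exponent $\nu\le1$, the same holds with $\|\eta\|^{1+\nu}$ in place of $\|\eta\|^2$.
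\end{lem}

\begin{proof}
Up to the stated error, $\la S_\lambda'(U),z_\lambda\ra$ equals $\la\eta,S_\lambda''(\phi_\lambda)z_\lambda\ra$. By \eqref{Hz} and \eqref{mom}, this is $-g(\lambda)+O(\|\eta\|^2)$. Moreover $\la BU,z_\lambda\ra=-g'(\lambda)+O(\|\eta\|)$ and $\dot y-\lambda=O(\|\eta\|)$.
\end{proof}

\section{Localized virial identities}\label{sec:vir}

We now show that $\la r,z_\lambda\ra$ is, up to small errors, the derivative of a bounded function of time. We use the following consequence of \eqref{Ueq}. Let $P$ be $P_j$ or $P_{\le N}$, let $s\mapsto\varphi_s$ be a $C^2$ curve in $X$, and let $s(t)$ be $C^1$. Since $\la J^{-1}P\varphi_s',\varphi_s'\ra=0$,
\begin{equation}\label{vir}
\frac d{dt}\la J^{-1}P\varphi_s',U-\varphi_s\ra=-\la r,P\varphi_s'\ra+\dot s\,\la J^{-1}P\varphi_s'',U-\varphi_s\ra .
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{block}
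Assume \eqref{D}. For every large $j$ there is a $C^1$ function $I_j(t)$ such that
\[
|I_j|\lesssim2^j\|\eta\|,\qquad|I_j'+\la r,P_jz_\lambda\ra|\lesssim\|P_jr\|\,\|P_j\eta\|,
\]
with constants independent of $j$.
\end{lem}

\begin{proof}
Put $n_j=\|P_jz\|$. If $n_j=0$, then $P_jz_\lambda\equiv0$ by \eqref{D}, and we take $I_j=0$. So let $n_j>0$.

Define a curve on all of $\R$ by $\varphi_\omega=\phi$, $\varphi_\omega'=z$ and $\varphi_s''=\chi(s)z_s'$, where $0\le\chi\le1$ is a cutoff equal to $1$ near $\omega$. Then $\varphi_s=\phi_s$ near $\omega$. If the support of $\chi$ is small enough, independently of $j$, then \eqref{D} gives
\begin{equation}\label{flat}
\|P_j\varphi_s''\|\lesssim n_j,\qquad\|P_j(\varphi_s'-z)\|\le\tfrac12n_j\qquad\text{for all }s\in\R.
\end{equation}
Let $e_j=P_jz/n_j$. By \eqref{flat}, $\la\varphi_s',e_j\ra\ge n_j/2$. So the condition
\[
\la U(t)-\varphi_{\lambda_j(t)},e_j\ra=0
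\]
defines a unique $C^1$ function $\lambda_j(t)$. Since $U=\varphi_\lambda+\eta$, we have
\begin{equation}\label{lj}
|\lambda_j-\lambda|\le\frac{2\|P_j\eta\|}{n_j},\qquad\|P_j(U-\varphi_{\lambda_j})\|\le4\|P_j\eta\|.
\end{equation}
By \eqref{Ueq} with $\psi=e_j$, and by \eqref{blocks},
\begin{equation}\label{ljdot}
|\dot\lambda_j|\le\frac2{n_j}|\la r,Je_j\ra|\le\frac{2^{2-j}\|P_jr\|}{n_j}.
\end{equation}
Set $I_j=\la J^{-1}P_j\varphi_{\lambda_j}',U-\varphi_{\lambda_j}\ra$. The bound on $I_j$ follows from \eqref{flat} and \eqref{lj}. By \eqref{vir} and \eqref{flat},
\[
|I_j'+\la r,P_jz_\lambda\ra|\lesssim\|P_jr\|\,n_j|\lambda_j-\lambda|+|\dot\lambda_j|\,2^jn_j\,\|P_j(U-\varphi_{\lambda_j})\|.
\]
When \eqref{lj} and \eqref{ljdot} are inserted, the factors $n_j$ and $2^j$ cancel.
\end{proof}

\begin{prop}\label{virial}
There is a sequence $\delta_N\to0$, depending only on the system, with the following property. For all $M>N$ there is a $C^1$ function $I(t)$ such that $|I|\le C_M$ and
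\begin{equation}\label{Iprime}
|I'+\la r,z_\lambda\ra|\le C_N\|\eta\|^2+\delta_M+\delta_N|\lambda-\omega|\,\|\eta\|.
\end{equation}
If \eqref{D} holds and $N$ is large, the last term can be omitted.
\end{prop}

\begin{proof}
Let $\delta_N$ be a large fixed multiple of $\sup_s(\|P_{>N}z_s\|+\|P_{>N}z_s'\|)$, where $s$ ranges over a compact neighbourhood of $\omega$. Then $\delta_N\to0$. Put $I_{\le N}=\la J^{-1}P_{\le N}z_\lambda,\eta\ra$. By \eqref{vir} and Lemma \ref{par},
\[
|I_{\le N}'+\la r,P_{\le N}z_\lambda\ra|\le C_N\|\eta\|^2 .
\]
In general, take $I=I_{\le N}+\sum_{N<j\le M}\la J^{-1}P_jz,U\ra$. The remaining error is
\[
\la r,\,P_{>N}(z_\lambda-z)+P_{>M}z\ra,
\]
and \eqref{Iprime} follows. Under \eqref{D}, take $I=I_{\le N}+\sum_{N<j\le M}I_j$. Then Lemma \ref{block} bounds the remaining error by
\[
C\sum_j\|P_jr\|\,\|P_j\eta\|+|\la r,P_{>M}z_\lambda\ra|\le C\|r\|\,\|\eta\|+\delta_M .\qedhere
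\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

After replacing $(Q,\lambda,T(y))$ by $(-Q,-\lambda,T(-y))$ if necessary, we may assume that $d$ is concave to the right of $\omega$. Then $g$ is nondecreasing there.

\subsection{The initial data}
Let $\mathcal O$ be the open set of those $u_0$ near $\phi$ for which
\[
\Lambda(u_0)>\omega,\qquad g(\omega)>0,\qquad K(\omega)+C_0g(\omega)^2<0 .
\]
We claim that $u_0=\phi_{\omega+a}+a^{3/2}B\phi$ belongs to $\mathcal O$ for small $a>0$. Indeed, $\Lambda(u_0)=\omega+a+O(a^{3/2})$. Since $d''(\omega)=0$,
\[
g(s)=a^{3/2}\|B\phi\|^2+O(a^2)\quad\text{for }\omega\le s\le\omega+a.
\]
Since $\phi_{\omega+a}$ is a critical point of $S_{\omega+a}$, we have $K(\omega+a)=O(a^3)$. Integrating $K'=g$, we get $K(\omega)=-a^{5/2}\|B\phi\|^2+O(a^3)$. This proves the claim, and so $\phi\in\overline{\mathcal O}$.

\subsection{Upper control of $\eta$}
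Let $\eps$ be small, and let $u_0\in\mathcal O$ satisfy $\|u_0-\phi\|<\eps^2$. Suppose that a solution with this datum stays in $U_{\eps/C_1}$ for all $t\ge0$.

As long as \eqref{dec} holds, Lemma \ref{dist} gives $\lambda<\omega+\eps$. Lemma \ref{energy} and the definition of $\mathcal O$ exclude $\lambda=\omega$, so $\lambda>\omega$. Writing $g=g(\lambda)$, we have by monotonicity
\[
0<g(\omega)\le g\lesssim\eps^2,\qquad K(\lambda)\le(\lambda-\omega)g .
\]
Lemma \ref{energy} now yields
\begin{equation}\label{upper}
\|\eta\|^2\lesssim(\lambda-\omega)g+g^2\lesssim\eps g .
\end{equation}
In particular, \eqref{dec} holds for all $t\ge0$. Next, $g'(\omega)=0$ and $g'\ge0$ on $[\omega,\lambda]$, so
\[
g'(\lambda)^2=2\int_\omega^\lambda g'(s)g''(s)\,ds\lesssim g(\lambda)-g(\omega)\le g .
\]
Therefore $|g'(\lambda)|\,\|\eta\|\lesssim\sqrt\eps\,g$.

In case (iii) we have $(\lambda-\omega)^2\lesssim g$. So \eqref{upper} gives $\|\eta\|\lesssim g^{3/4}$, and $\|\eta\|^{1+\nu}=o(g)$ because $\nu>1/3$. In all three cases, Lemma \ref{force} thus shows that, for small $\eps$,
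\begin{equation}\label{pos}
-\la r,z_\lambda\ra\ge\tfrac45g .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
In cases (ii) and (iii) we have $(\lambda-\omega)^3\lesssim g$. By \eqref{upper},
\[
(\lambda-\omega)\|\eta\|\lesssim(\lambda-\omega)^{3/2}g^{1/2}+g\lesssim g .
\]
So we can fix $N$, depending only on the system, such that the last term of \eqref{Iprime} is at most $g/5$. In case (i) we fix $N$ such that this term is absent.

Next we fix $\eps$ so small that $C_N\|\eta\|^2\le g/5$, which is possible by \eqref{upper}. Finally, given $u_0$, we choose $M$ with $\delta_M\le g(\omega)/5$. Then \eqref{Iprime} and \eqref{pos} give
\[
I'(t)\ge\tfrac15g(\omega)>0\qquad\text{for all }t\ge0 .
\]
This is impossible because $I$ is bounded, and the theorem follows.\qed

\subsection{Proof of Corollary \ref{iff}}
Let $V(s)=d(s)-d(\omega)-d'(\omega)(s-\omega)$. Suppose that $V$ is not positive in any punctured neighbourhood of $\omega$. By the sign assumption, $d$ is then concave, possibly affine, on one side. So Theorem \ref{main}(i) applies.

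Otherwise $V''\ge0$ near $\omega$. Since $V''(\omega)=0$, we get $V'^2=2\int_\omega^sV'V''=o(V)$. For $u_0=\phi$ we have $K=-V$ and $g=-V'$, so $K+C_0g^2\le-V/2$ near $\omega$. Let $\eps$ be small. If $u_0$ is close enough to $\phi$, then $K+C_0g^2$ is negative at $\omega\pm\eps$ and at most $\eps^2$ in between. By Lemma \ref{energy}, $|\lambda-\omega|<\eps$ and $\|\eta\|\lesssim\eps$ as long as the solution exists. Hence it extends globally, and $\phi$ is stable.\qed

\section{Applications}\label{sec:app}

We first explain how \eqref{R} and \eqref{D} are checked. Let $f(u)=|u|^pu$ and $\varphi>0$. By homogeneity,
\[
|f(\varphi+\eta)-f(\varphi)-f'(\varphi)\eta|\lesssim
\begin{cases}\varphi^{p-1}\eta^2,&0<p\le1,\\ \varphi^{p-1}\eta^2+|\eta|^{p+1},&p>1.\end{cases}
\]
Suppose that the nonquadratic part of $E$ is $-\frac1{p+2}\int|u|^{p+2}$, and that the norm of $X$ controls $u$ in $L^2\cap L^{p+2}$. For positive profiles $\varphi_\lambda$, condition \eqref{R} then follows from
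\begin{equation}\label{checkR}
(1+\varphi_\lambda^{p-1})|\partial_\lambda\varphi_\lambda|\lesssim1 .
\end{equation}

\begin{lem}\label{checkD}
Let $X=\prod_iH^{s_i}(\R^n)$ be a finite product with $s_i\ge0$. Let $|J|$ be the Fourier multiplier $|\xi_1|\la\xi\ra^m$, where $m\ge0$, and $m\ge2\max_i s_i$ if $n\ge2$. Suppose that $z$ and $z_\lambda'$ are bounded in $L^1_{x_1}L^2_{x'}$, and that $\int z\,dx_1\not\equiv0$. Then \eqref{D} holds.
\end{lem}

\begin{proof}
Fix $\xi'$ and let $j\ge1$. The support of the symbol of $P_j$ meets the line through $(0,\xi')$ in the $\xi_1$-direction in a subset of $\{|\xi_1|\le2^{1-j}\}$, of measure comparable to $2^{-j}\la\xi'\ra^{-m}$. By the inequalities of Minkowski and Fatou,
\begin{gather*}
2^j\|P_jz_\lambda'\|^2\lesssim\int\sup_{\xi_1}|\widehat{z_\lambda'}|^2d\xi'\lesssim\|z_\lambda'\|_{L^1_{x_1}L^2_{x'}}^2,\\
\liminf_{j\to\infty}2^j\|P_jz\|^2\ge c\int\la\xi'\ra^{-m}|\widehat z(0,\xi')|^2d\xi'>0 .\qedhere
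\end{gather*}
\end{proof}

\subsection{The generalized Boussinesq equation}
Write \eqref{gB} as the system $u_t=v_x$, $v_t=(u-u_{xx}-f(u))_x$ in $X=H^1\times L^2$. With gradients taken in $X$,
\[
J=\begin{pmatrix}0&\partial_x\\ \partial_x(1-\partial_x^2)&0\end{pmatrix},\qquad|J|=|\xi|\la\xi\ra,\qquad Q=\int uv\,dx .
\]
The waves are $\phi_\lambda=(\varphi_\lambda,-\lambda\varphi_\lambda)$, where
\[
\varphi_\lambda^p=\tfrac{p+2}2(1-\lambda^2)\operatorname{sech}^2\big(\tfrac p2\sqrt{1-\lambda^2}\,x\big).
\]
Assumption (A3) is verified in \cite[Section 3]{LOWX}, and \eqref{checkR} follows from $|\partial_\lambda\varphi_\lambda|\lesssim\la x\ra\varphi_\lambda$. With $\mu(\lambda)=\int\varphi_\lambda>0$, we have $\int z=(\mu',-\mu-\omega\mu')\ne0$. So \eqref{D} is automatic, for a reason which does not involve the nonlinearity. Finally, $d''(\lambda)$ has the sign of $4\lambda^2-p$. Theorem \ref{main} therefore gives instability at $\omega^2=p/4$, which is the theorem of \cite{LOWX}.

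\subsection{Proof of Corollary \ref{crit}}
Let $p=2\alpha/n$, and let $X$ be the subspace of $H^{\alpha/2}(\R^n)$ of functions even in $x'$. Let $T$ be translation in $x_1$, and let $Q=\frac12\int u^2$. With gradients taken in $X$, we have $J=\partial_{x_1}\la D\ra^\alpha$. Lemma \ref{checkD} applies to this subspace as well.

We use the following facts about the ground state $\phi$ of $(-\Delta)^{\alpha/2}\phi+\phi=\phi^{p+1}$; see \cite{Kwong,Wein} for $\alpha=2$ and \cite{FL,FLS} for $\alpha<2$. It is the unique positive radial solution whose linearized operator has Morse index one. The kernel of that operator is spanned by the $\partial_{x_i}\phi$. If $\alpha<2$, then $\phi$ is comparable to $\la x\ra^{-n-\alpha}$, and the kernel of $((-\Delta)^{\alpha/2}+1)^{-1}$ is integrable and $O(|x|^{-n-\alpha})$.

By scaling we may take $\omega=1$. The facts above give (A3) on $X$. The waves are $\phi_\lambda=\lambda^{n/(2\alpha)}\phi(\lambda^{1/\alpha}x)$. Their momentum is constant, so $d$ is affine.

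It remains to check (A2), \eqref{R} and \eqref{D}. If $\alpha=2$, the radial equation shows that $\phi$ decays exponentially and that its derivatives up to order three are $O(\phi)$. This gives (A2), \eqref{checkR} and the integrability required in Lemma \ref{checkD}.

If $\alpha<2$, let $Z$ be the space of radial continuous functions with finite norm $\sup\la x\ra^{n+\alpha}|\varphi|$. By the lower bound on $\phi$, the map
\[
(\lambda,\varphi)\mapsto\varphi-\big((-\Delta)^{\alpha/2}+1\big)^{-1}\big(\varphi^{p+1}-(\lambda-1)\varphi\big)
\]
is smooth from a neighbourhood of $(1,\phi)$ in $\R\times Z$ to $Z$. Its derivative in $\varphi$ at $(1,\phi)$ is an injective compact perturbation of the identity. By the implicit function theorem and uniqueness, $\lambda\mapsto\phi_\lambda$ is smooth in $Z$. By the elliptic equation it is then smooth in $H^\alpha$. Since $Z\subset L^1_{x_1}L^2_{x'}$, we obtain the same three properties.

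In both cases $\int z\,dx=-\frac n{2\alpha}\int\phi\,dx\ne0$. So \eqref{D} holds, and Theorem \ref{main}(i) applies.

Translations in $x'$ make no difference. If $u\in X$ lies within a small $\eps$ of $\phi(\cdot-(y_1,y'))$, then it also lies within $\eps$ of $\phi(\cdot-(y_1,-y'))$. Hence $|y'|\lesssim\eps$ and $u\in U_{C\eps}$.\qed

\section{Stable waves with a nonconvex action}\label{sec:counter}

In both examples, $X$ contains a variable $\zeta\in\C$, on which $J$ acts as $-i$, and a canonical pair $(x,v)\in\R^2$, so that $\dot x=E_v$ and $\dot v=-E_x$. The group acts only on $\zeta$, by $\zeta\mapsto e^{-iy}\zeta$, and $Q=\frac12|\zeta|^2$. The energy depends on $\zeta$ only through the conserved quantity $\beta=Q-1$.

\subsection{Proof of Theorem \ref{counter}(a)}
We use the adiabatic invariance of the action of a fast oscillation. A small correction makes this invariance exact on one hypersurface. The correction is the counterdiabatic term of classical mechanics; see \cite{Jar}.

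\emph{Step 1. A barrier.}
Let $G_0$ be smooth and nondecreasing, zero for $x\le1$, positive and convex on $(1,\frac32]$, and constant for $x\ge\frac74$. For a large $\kappa$, set $G=\kappa G_0$ and
\[
h=\tfrac12v^2-x^5-\beta x+\tfrac12(a-G(x))^2=\tfrac12v^2+\tfrac12a^2+W,
\]
where $W=-x^5-\beta x-aG+\frac12G^2$. Let $|a|\le3$, let $|\beta|\le\beta_0$ be small, and let $-\frac34\le e\le-\frac14$. We claim that $\{x\le\frac32:W\le e\}$ is an interval $[x_-,x_+]\subset(\frac12,\frac32)$, that $W_x(x_\pm)\ne0$, and that $x_+\to1$ uniformly as $\kappa\to\infty$.

The part $x\le1$ is clear. For $1\le x\le\frac32$, the inequality $W\le e$ bounds $G$, which forces $x=1+o(1)$. At a point of this range where $W=e$, we have
\[
G(\tfrac12G-a)=e+x^5+\beta x\ge\tfrac15 .
\]
So $G$ and $G-a$ are bounded below by a positive constant. By convexity, $G'\ge G/(x-1)\to\infty$. Thus $W_x=G'(G-a)+O(1)>0$ at every such point, and the claim follows.

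The area of $\{(x,v):x\le\frac32,\ \frac12v^2+W\le e\}$ is therefore smooth in $(e,a,\beta)$, with a positive derivative in $e$. As $\kappa\to\infty$ and $\beta_0\to0$, it converges uniformly to a strictly increasing function of $e$ alone. Fix $\kappa$ large and $\beta_0$ small. Then there is a smooth function $e(a,\beta)\in(-\frac34,-\frac14)$ along which the area is constant. Set
\[
F=h-\tfrac12a^2-e(a,\beta),\qquad\Gamma=\{F=0,\ x\le\tfrac32\}.
\]
For fixed $(a,\beta)$, the set $\Gamma$ is a periodic orbit of $h$ in the $(x,v)$-plane. The derivative in $a$ of the enclosed area is $-\oint F_a\,dt$, so this integral vanishes. Hence $\sigma=\int_0^tF_a\,dt$, with time counted from $(x_-,0)$, is a smooth function on $\Gamma$. It is odd in $v$, and it satisfies the tangential equation
\begin{equation}\label{sigma}
\sigma_xh_v-\sigma_vh_x=F_a\quad\text{on }\Gamma.
\end{equation}
Extend $\sigma$ to a function in $C_c^\infty(\R^4)$ which is odd in $v$ and supported in $\frac12<x<\frac32$, keeping \eqref{sigma} for $|a|\le\frac52$ and $|\beta|\le\beta_0/2$.

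For $\eps>0$, put $\tilde b=b+\eps\sigma$ and $\mathcal H=h+\frac12\tilde b^2$. Consider the system
\begin{equation}\label{gadget}
\dot x=\mathcal H_v,\quad\dot v=-\mathcal H_x,\quad\dot a=\eps\mathcal H_b,\quad\dot b=-\eps\mathcal H_a .
\end{equation}
Then $\dot F=\eps\tilde b\,(h_x\sigma_v-h_v\sigma_x+F_a)$, which vanishes on $\Gamma$. So no orbit can reach $\Gamma$ from outside while $|a|\le2$.

\emph{Step 2. The system.}
Let $\ell_n=4^{-n}$ and $\rho_n=\ell_n^{5/2}$ for $n\ge1$. We add variables $(a_n,b_n)_{n\ge1}\in\ell^2(\mathbb N,\R^2)$ and define
\[
\gamma_n(x)=\rho_nG\Big(\frac x{\ell_n}\Big),\qquad
\sigma_n=\eps_n\rho_n\,\sigma\Big(\frac x{\ell_n},\frac v{\rho_n},\frac{a_n}{\rho_n},\frac\beta{\ell_n^4}\Big).
\]
Here $\eps_n\in(0,1)$ is so small that $\sum\|\sigma_n\|_{C^3}<\infty$. Set
\[
E=\tfrac12v^2-x^5-\beta x+\tfrac12\sum_n\big[(a_n-\gamma_n(x))^2+(b_n+\sigma_n)^2\big],
\]
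and let $J(a_n,b_n)=\eps_n\rho_n\ell_n^{-1}(b_n,-a_n)$. Then $J$ is bounded, skew-adjoint and injective. Since $\|\gamma_n\|_{C^2}\lesssim\ell_n^{1/2}$, the curve $\gamma=(\gamma_n)$ is $C^2$ in $\ell^2$, and $E\in C^2$.

As $\sigma$ vanishes at $v=0$, the solitary waves are
\[
\zeta=\sqrt{2(1-5\lambda^4)},\quad x=\lambda,\quad v=0,\quad a=\gamma(\lambda),\quad b=0,
\]
and $d(\lambda)=\lambda-\lambda^5$. The quadratic part of $E$ at $\phi_0$ is
\[
\tfrac12(v^2+\|a\|^2+\|b\|^2)-\sqrt2\,x\operatorname{Re}(\zeta-\sqrt2),
\]
which gives (A3). The only term of $E$ which is not $C^3$ is $\frac12\|a-\gamma(x)\|^2$. Its derivative in the direction $z_\lambda$ is
\[
\la a-\gamma(x),\gamma'(\lambda)-\gamma'(x)\ra=O(\|u-\phi_\lambda\|^2).
\]
So \eqref{R} holds.

\emph{Step 3. Stability.}
Fix $n$, and let $u_0$ be very close to $\phi_0$, depending on $n$. We use the scaled variables $x/\ell_n$, $(v,a_n,b_n)/\rho_n$, $\beta/\ell_n^4$ and the time $\rho_nt/\ell_n$. In the strip $\frac12<x/\ell_n<\frac32$, every $\gamma_k$ with $k\ne n$ is constant and every $\sigma_k$ with $k\ne n$ vanishes. So in this strip the scaled variables solve \eqref{gadget} with $\eps=\eps_n$. At all times, $h\le E/\rho_n^2\le\frac14$.

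Initially $F>0$. By Step 1, $F$ stays positive as long as the scaled variables satisfy $|a|\le2$ and $x\le\frac32$. During that time $\frac12a^2-\frac34<h\le\frac14$, so $|a|<\sqrt2$. Also $x=\frac32$ is impossible, since there $h\ge\frac12(\kappa G_0(\frac32)-2)^2-8>1$. Hence, in the original variables, $x\le\frac32\ell_n$ for all time.

Conservation of $E$ now gives $|x|+|v|+\|a\|+\|b\|\lesssim\ell_n$. The solution stays near the compact orbit of $\phi_0$, where the vector field is uniformly Lipschitz, so it is global. Since $n$ is arbitrary, $\phi_0$ is stable.\qed

\subsection{Proof of Theorem \ref{counter}(b)}
We add one variable $w\in\C$, on which $J$ acts as $-i$. Let
\[
H_\beta=\tfrac12(v^2+|w|^2)-\beta x,\qquad\Omega=\{\tfrac14<v^2+|w|^2<4\}.
\]

\begin{lem}\label{reflect}
For each $\delta>0$ there is a smooth function $h(x,v,w,\beta)$, with compact support in $\{x>0\}\cap\Omega$ and with $\|h\|_{C^2}\le\delta$, such that the following holds. Every orbit of $H_\beta+h$ which starts at $x=0$ with $(v,w,\beta)$ close enough to $(1,0,0)$ returns to $x=0$ in bounded time, without leaving $\Omega$. It returns with $v<0$ and with the same $|w|$.
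\end{lem}

\begin{proof}
The condition $x>0$ on the support can be arranged at the end by a translation.

\emph{Step 1. Reflection of one orbit.}
Let $\beta=0$, and let $m\in C_c^\infty(0,1)$ be a small nonnegative bump with $m'>0$ where it rises. Choose $\vartheta_0\in(0,\frac\pi2)$ with $\frac12\cos^2\vartheta_0<\max m$. Let $\vartheta(s)$ increase smoothly from $0$, for $s\le-\frac23$, to $\vartheta_0$, for $s\ge-\frac13$. For large $L$ define
\[
v_*(x)=\cos\vartheta(x/L),\qquad w_*(x)=\sin\vartheta(x/L)\,e^{-i\Theta(x)},\qquad\Theta'=1/v_*,
\]
and
\[
c_*=iv_*w_*'-w_*=\frac iL(\vartheta'\cos^2\vartheta)(x/L)\,e^{-i\Theta}.
\]
Then $\|c_*\|_{C^2}=O(1/L)$ and $\operatorname{Re}(\bar c_*w_*)=0$. Moreover,
\[
-i(w_*+c_*)=v_*w_*',\qquad-\operatorname{Re}(\bar c_*'w_*)=\operatorname{Re}(\bar c_*w_*')=v_*v_*' .
\]
So the graph of $(v_*,w_*)$ is an orbit of $H_0+\operatorname{Re}(\bar c_*w)$.

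Multiply $\operatorname{Re}(\bar c_*w)$ by a cutoff in $(v,w)$ which is supported in $\Omega\cap\{v>0\}$ and equals $1$ near $\{v^2+|w|^2=1,\ v\ge\cos\vartheta_0\}$. Add the image of this function under the reversal $(v,w)\mapsto(-v,\bar w)$. Then add $m(x)$ times a cutoff in $v^2+|w|^2$ which equals $1$ near $1$. After a fixed cutoff in $\beta$, we obtain a function $h_1$ which is as small in $C^2$ as we wish.

The orbit arriving with $(v,w)=(1,0)$ slows down to $v=\cos\vartheta_0$ and stops on the slope of $m$. We choose the additive constant in $\Theta$ so that $w$ is real at that moment. By reversibility, the orbit comes back to $x=-L$ with $(v,w)=(-1,0)$.

\emph{Step 2. Correction of the nearby orbits.}
This step is in the spirit of Franks' lemma \cite{Franks}. An orbit of energy $e$ which enters at $x=-L$ with the value $w$ leaves there with a value $\Psi_{e,\beta}(w)$. These maps are area preserving and smooth near $(e,\beta,w)=(\frac12,0,0)$. The function $q(e,\beta)=\Psi_{e,\beta}(0)$ vanishes at $(\frac12,0)$. Put $q_e=\partial_eq(\frac12,0)$.

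Let $L_1$ be large. Near the outgoing segment
\[
\Sigma=\{-L-L_1\le x\le-L,\ v=-1,\ w=0,\ \beta=0\}
\]
we use the symplectic flow-box coordinates $(\tau,e,W)$ of $H_\beta$. Here $\tau$ is the time since $x=-L$, $e=H_\beta$, and $W=e^{i\tau}w$. On $\Sigma$,
\begin{equation}\label{forms}
dW=e^{i\tau}dw,\qquad de-\tau\,d\beta=-dv+L\,d\beta .
\end{equation}

We define a time-dependent Hamiltonian $k(s,e,\beta,W)$ in the $W$-plane, for $0\le s\le1$. Choose $f\in C_c^\infty(0,\frac12)$ with $\int f=1$ and $\int sf=0$. For $s\le\frac12$, let $k$ be the function, linear in $W$, which generates
\[
\frac{dW}{ds}=-f(s)\big(q(e,\beta)-L_1s\beta q_e\big).
\]
Its total effect is $W\mapsto W-q$.

For $s\ge\frac12$, let $k=O(|W|^2)$ generate the germ $W\mapsto\Psi_{e,\beta}^{-1}(W+q)$, and let it vanish near $s=\frac12$ and $s=1$. Such a $k$ exists because this germ is smoothly isotopic to the identity through area-preserving germs fixing $0$. Indeed, move $(e,\beta)$ to $(\frac12,0)$, rescale the germ to its linear part, and use that $SL_2(\R)$ is connected. Altogether, the time-one map of $k$ is $\Psi_{e,\beta}^{-1}$.

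Near $\Sigma$, define $\tilde H$ implicitly by
\[
\tilde H=e+L_1^{-1}k(\tau/L_1,\tilde H,\beta,W).
\]
On a level $\tilde H=e_0$, its orbits are those of $e+L_1^{-1}k(\tau/L_1,e_0,\beta,W)$, up to a change of time. They therefore undo $\Psi_{e_0,\beta}$ and restore the incoming value of $|w|$.

The difference $\tilde H-H_\beta$ and its gradient vanish on $\Sigma$. By \eqref{forms}, its Hessian in $(x,v,w,\beta)$ is $O(1/L_1)$ on $\Sigma$. Multiply it by a cutoff in $(v+1,w,\beta)/r$. For small $r$, Taylor's formula shows that the product $h_2$ satisfies $\|h_2\|_{C^2}=O(1/L_1)$. Incoming orbits do not meet its support. So $h=h_1+h_2$ has the required properties.
\end{proof}

Let $h_n$ be given by Lemma \ref{reflect} with $\delta=2^{-n}$. Let $\chi_n\in C_c^\infty(\R\times(0,\infty))$ equal $1$ on $[-1,L_n]\times[\frac14,4]$, where $L_n$ bounds $x$ along the reflected orbits. For $\ell_n>0$, put $\rho_n=(2\ell_n^3)^{1/2}$ and
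\begin{gather*}
(\hat x,\hat v,\hat w,\hat\beta)=(x-\ell_n,v,w,\beta)/\rho_n,\\
R_n=\rho_n^2h_n(\hat x,\hat v,\hat w,\hat\beta)+(x^3-\ell_n^3)\,\chi_n(\hat x,\hat v^2+|\hat w|^2).
\end{gather*}
The second term has $C^2$ norm at most $C_n\ell_n^{1/2}$. So, if $\ell_n$ is small, then $\|R_n\|_{C^2}\le2^{1-n}$, $|R_n|\le2\ell_n^3$, and $R_n$ is supported in $\ell_n/2<x<2\ell_n$. We choose the $\ell_n$ inductively, with $\ell_{n+1}/\ell_n$ very small depending on $h_n$. Set
\[
E=\tfrac12(v^2+|w|^2)-x^3-\beta x+\sum_nR_n\in C^2(\R^6).
\]
Each $R_n$ vanishes near $\{v=w=0\}$. So the solitary waves are $\zeta=\sqrt{2(1-3\lambda^2)}$, $x=\lambda$, $v=w=0$. We get $d(\lambda)=\lambda-\lambda^3$, and (A3) holds as in part (a).

Fix $n$, and let $u_0$ be very close to $\phi_0$. Whenever $x\le2\ell_{n+1}$, conservation of energy gives
\begin{equation}\label{smallw}
|w|^2\le C\ell_{n+1}^3 .
\end{equation}
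For $2\ell_{n+1}\le x\le\ell_n$, the energy is invariant under rotations of $w$, so $|w|$ is constant. Hence \eqref{smallw} holds when the solution first reaches $x=\ell_n$. There $R_n=0$, and conservation of energy shows that $(\hat v,\hat w,\hat\beta)$ is as close to $(1,0,0)$ as Lemma \ref{reflect} requires.

Where $\chi_n=1$, we have $E=\rho_n^2(H_{\hat\beta}+h_n)-\ell_n^3-\beta\ell_n$ in the scaled variables. So the solution returns to $x=\ell_n$ with the same $|w|$, without reaching $x=2\ell_n$. By induction on the visits, \eqref{smallw} holds whenever $x\le\ell_n$, and $x\le2\ell_n$ for all time. Conservation of energy now gives $|x|+|v|+|w|\lesssim\ell_n$. Since $n$ is arbitrary, $\phi_0$ is stable.\qed

\end{document}
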